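\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Minimal hypersurfaces in the sphere with four or more spherical factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\bS^p\times\bS^q\times\bS^r\times\bS^1$ is an embedded minimal hypersurface of $\bS^{p+q+r+2}$ for all $p,q,r\geq1$, answering a question of Firester--Tsiamis. More generally, $M\times\bS^1$ embeds minimally in $\bS^n$ whenever $M\subset\bS^n$ is a compact isoparametric submanifold of codimension two. The profile curves are simple closed geodesics of an incomplete metric on a spherical polygon. They need not have any symmetry, and we find them by a compactness theorem and a degree argument. A Gaussian limit of the equivariant equation gives minimal hypersurfaces that are products of arbitrarily many spheres, and shows that the four-factor examples are unique in their class when $p,q,r$ are large.
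\end{abstract}

\maketitle

\section{Introduction}

This paper produces minimal embeddings $\bS^p\times\bS^q\times\bS^r\times\bS^1\hookrightarrow\bS^{p+q+r+2}$ with no restriction on $p,q,r\geq1$, as well as minimal hypersurfaces of the round sphere with any prescribed number of spherical factors. Firester and Tsiamis~\cite{FT1} embedded $\bS^p\times\bS^q\times\bS^1$ minimally in $\bS^{p+q+2}$ for all $p,q\geq 1$, and ended their paper by asking for general examples with four factors. Their hypersurfaces are doubles across an equator. When $p,q,r$ are distinct, the orbit space of the four-factor problem has no reflection symmetry, so we use a method that requires none.

Closed minimal hypersurfaces of $\bS^n$, for $n\geq4$, have been found by equivariant reduction~\cite{HL,HH,Hsiang}, by gluing~\cite{KZ}, and by equivariant min-max theory~\cite{WWZ,Wang}. Every product of two spheres occurs, as a Clifford hypersurface. With three factors, the case $p=q$ of the theorem of~\cite{FT1} is due to Carlotto--Schulz~\cite{CS}. The theorem has since been extended by Lai--Wei~\cite{LW} and by Firester--Tsiamis~\cite{FT2}, who embed $M\times\bS^1$ in $\bS^n$ for every isoparametric hypersurface $M$ of the equator $\bS^{n-1}$. The latter paper also constructs sphere bundles, some of which are products of three spheres. With four factors, the examples known to us are $\bS^p\times\bS^p\times\bS^p\times\bS^1$, proposed by Hsiang--Hsiang~\cite{HH} and treated in~\cite{CS}, and the sporadic products
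\begin{equation}\label{eqn:sporadic}
\bS^a\times\bS^b\times\bS^{a+b}\times\bS^1,\qquad (a,b)\in\{(1,2),(1,6),(2,5),(3,4)\},
\end{equation}
of~\cite[Table 1]{FT2}. We know of no earlier example with five or more factors.

Our first result covers all triples of dimensions.

\begin{theorem}\label{thm:four}
For all $p,q,r\geq1$, the sphere $\bS^{p+q+r+2}$ contains an embedded minimal hypersurface that is diffeomorphic to $\bS^p\times\bS^q\times\bS^r\times\bS^1$ and invariant under $O(p+1)\times O(q+1)\times O(r+1)$.
\end{theorem}

Theorem~\ref{thm:four} is a case of a statement about isoparametric submanifolds. These are the submanifolds with flat normal bundle whose principal curvatures along every parallel normal field are constant.

\begin{theorem}\label{thm:isoparametric}
Let $n\geq3$, and let $M\subset\bS^n$ be a compact connected isoparametric submanifold of codimension two. Then $\bS^n$ contains an embedded minimal hypersurface that is diffeomorphic to $M\times\bS^1$ and is a union of submanifolds parallel to $M$.
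\end{theorem}

The existence results for $M\times\bS^1$ in~\cite{FT1,LW,FT2} are the case where $M$ lies in a hyperplane; we do not address the capillary statements of~\cite{FT1,FT2}. Theorem~\ref{thm:isoparametric} applies to two further classes. The first consists of the products $M=M'\times\bS^r$, where $M'$ is any isoparametric hypersurface of a sphere. For example, the product of any manifold in~\eqref{eqn:sporadic} with any sphere $\bS^r$ is a minimal hypersurface with five spherical factors. The second consists of the principal isotropy orbits of irreducible symmetric spaces of rank three, and gives for instance $SU(4)/\bT^3\times\bS^1\hookrightarrow\bS^{14}$.

When the factors have large dimension, we can take as many of them as we like.

\begin{theorem}\label{thm:many}
For every $m\geq3$ there is a constant $P(m)$ such that the following holds for all integers $p_1,\dots,p_m\geq P(m)$.
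\begin{enumerate}[$(i)$]
\item The sphere $\bS^{p_1+\dots+p_m+m-1}$ contains an embedded minimal hypersurface diffeomorphic to
\[
\bS^{p_1}\times\dots\times\bS^{p_m}\times\bS^{m-2},
\]
which is a union of principal orbits of $O(p_1+1)\times\dots\times O(p_m+1)$.
\item If $m=3$, it is the only closed connected embedded minimal hypersurface that is a union of principal orbits.
\end{enumerate}
\end{theorem}

No condition is imposed on the ratios $p_i/p_j$. The constant $P(m)$ is not made explicit.

Most of the paper concerns a problem in two dimensions. Let $W$ be a product of linear forms on $\bR^3$, and let $D\subset\bS^2$ be the polygon on which they are all positive. We prove in Proposition~\ref{prop:existence} that the metric $W^2g_{\bS^2}$ has a simple closed geodesic in $D$. To do so, we move the linear forms until they coincide, and follow the geodesics by a degree. The intermediate weights need not come from any hypersurface problem. The final one describes rotational minimal hypersurfaces, where the only simple closed profile is that of the Clifford hypersurface.

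The use of compactness and degree goes back to White~\cite{White}, and the principle that positive curvature prevents convergence with multiplicity to Choi--Schoen~\cite{ChoiSchoen}. The difficulty here is that the metric collapses along $\partial D$, whose sides and corners move and merge during the deformation. Our main estimate, Proposition~\ref{prop:compactness}, keeps the geodesics away from $\partial D$ without analyzing the singular ODE there. It combines the Gauss--Bonnet formula, which Drugan--Nguyen~\cite{DN} exploited for self-shrinkers, with a distance comparison in the spirit of Frankel~\cite{Frankel}. Theorem~\ref{thm:many} rests on a version of the classical Gaussian limit of high-dimensional spheres, in which the profile becomes a round self-shrinker.

\section{Construction of the profiles}\label{section:construction}

Let $g$ be the round metric of $\bS^{m-1}\subset\bR^m$. By a \emph{weight} of degree $k\geq1$ we mean a product
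\[
W=\ell_1\cdots\ell_k,\qquad \ell_i(x)=\la a_i,x\ra,\qquad |a_i|=1,
\]
with repetitions allowed, whose \emph{chamber} $D:=\{x\in\bS^{m-1}:\ell_i(x)>0\text{ for all }i\}$ is non-empty. The vectors $a_i$ are part of the data, and convergence of weights of degree $k$ means convergence of these vectors. We study hypersurfaces $\Gamma\subset D$, with unit normal $\nu$ and mean curvature $H=\operatorname{div}_\Gamma\nu$, that solve
\begin{equation}\label{eqn:star}\tag{$\star$}
H+\la\nabla\log W,\nu\ra=0 .
\end{equation}
This equation does not change when $W$ is multiplied by a positive constant. For $m=3$, its solutions are the geodesics of $(D,W^2g)$, and we call them \emph{$W$-geodesics}.

\subsection{Topology of the hypersurfaces}\label{section:topology}

First let $M=\bS^{p_1}\times\dots\times\bS^{p_m}$, and let $D\subset\bS^{m-1}$ be the open positive orthant. The map
\[
F(\xi,x):=(x_1\xi_1,\dots,x_m\xi_m),\qquad \xi_i\in\bS^{p_i},\quad x\in D,
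\]
is a diffeomorphism from $M\times D$ onto the union of the principal orbits of $\prod_i O(p_i+1)$ in the unit sphere. It pulls the round metric back to $g+\sum_i x_i^2g_{\bS^{p_i}}$. In this case we set $W:=\prod_i x_i^{p_i}$.

Next let $M\subset\bS^n$ be as in Theorem~\ref{thm:isoparametric}, and regard it as an isoparametric submanifold of codimension three in $\bR^{n+1}$. We use the following facts from Terng's structure theory~\cite{Terng}, \cite[Ch.~6]{PT}. They are usually stated for full submanifolds, and the general case follows by splitting off a Euclidean factor.
\begin{enumerate}[(a)]
\item The normal bundle of $M$ in $\bR^{n+1}$ has trivial holonomy. The parallel normal fields $x:M\to\bR^{n+1}$ thus form a Euclidean space $\bR^3$, which contains the position field $x_0$.
\item There are an orthogonal splitting $TM=\bigoplus_i E_i$ and linear forms $\mu_i$ on $\bR^3$, with $\mu_i(x_0)=1$, such that $dx=\mu_i(x)\operatorname{id}$ on $E_i$ for every parallel normal field $x$.
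\item The map $F(\xi,x):=x(\xi)$ is a diffeomorphism from $M\times\{x:\mu_i(x)>0\text{ for all }i\}$ onto an open subset of $\bR^{n+1}$.
\end{enumerate}
The sets $F(M\times\{x\})$ are the submanifolds parallel to $M$. Up to a positive constant, $W:=\prod_i\mu_i^{\operatorname{rank}E_i}$ is a weight on $\bS^2$; let $D$ be its chamber. Since $|F(\xi,x)|=|x|$, the map $F$ embeds $M\times D$ as an open subset of $\bS^n$. By (b), the induced metric is $g+\sum_i\mu_i(x)^2g_M|_{E_i}$.

\begin{lemma}\label{lemma:reduction}
In either setting, if $\Gamma\subset D$ is a closed embedded solution of~\eqref{eqn:star}, then $F(M\times\Gamma)$ is a closed embedded minimal hypersurface of the sphere, diffeomorphic to $M\times\Gamma$.
\end{lemma}

\begin{proof}
In the first setting write $\mu_i(x)=x_i$ and $E_i=T\bS^{p_i}$. For the metric $g+\sum_i\mu_i^2g_M|_{E_i}$, the principal curvatures of $M\times\Gamma$ are those of $\Gamma$, together with $\la\nabla\log\mu_i,\nu\ra$ on each $E_i$. Their sum is the left side of~\eqref{eqn:star}.
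\end{proof}

\subsection{Analysis of the geodesic equation}\label{section:analysis}

In this subsection $m=3$, and $W$ is an arbitrary weight of degree $k$. Its chamber $D$ is a convex open subset of a hemisphere, so every simple closed curve in $D$ bounds a disc in $D$. The function $\rho:=\min_i\ell_i$ is $1$-Lipschitz, is positive on $D$, and vanishes on $\partial D$. From $\nabla^2\ell_i=-\ell_ig$ and $|\nabla\ell_i|^2=1-\ell_i^2$ we obtain, on $D$,
\begin{equation}\label{eqn:weight}
|\nabla\log W|\leq\frac k\rho,\qquad \nabla^2\log W\leq-kg,\qquad -\Delta\log W=k+\sum_{i=1}^k\ell_i^{-2}.
\end{equation}
Lengths, areas and curvatures refer to $g$ unless stated otherwise.

We parametrize a $W$-geodesic by the \emph{time} $t$ defined by $dt=ds/W$, where $s$ is arclength, and use a dot for $d/dt$. If $x$ is the position, $\tau$ the unit tangent and $\nu=x\times\tau$, then~\eqref{eqn:star} becomes
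\begin{equation}\label{eqn:flow}
\dot x=W\tau,\qquad \dot\tau=-Wx+\la\nabla W,\nu\ra\,\nu .
\end{equation}
Because $W$ is a polynomial, this is a smooth vector field on the whole unit tangent bundle $T^1\bS^2$, which is compact. Moreover $|\dot\ell_i|\leq|W|\leq|\ell_i|$, so no $\ell_i$ can reach zero in finite time. Hence \emph{every $W$-geodesic is defined, and stays in $D$, for all $t\in\bR$}. Equation~\eqref{eqn:flow} gives $\nabla_{\dot x}\dot x=W\nabla W$, so any smooth function $\phi$ satisfies
\begin{equation}\label{eqn:second-derivative}
\ddot\phi=W^2\bigl(\nabla^2\phi(\tau,\tau)+\la\nabla\log W,\nabla\phi\ra\bigr)
\end{equation}
along a $W$-geodesic.

\begin{lemma}\label{lemma:basic}
Let $\gamma$ be a simple closed $W$-geodesic bounding the disc $\Omega\subset D$.
\begin{enumerate}[$(i)$]
\item We have $\int_\Omega\bigl(k+1+\sum_i\ell_i^{-2}\bigr)=2\pi$.
\item For every $v\in D$, there is a point $x\in\gamma$ with
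\[
\sum_{i=1}^k\frac{\ell_i(v)}{\ell_i(x)}\leq(k+1)\la v,x\ra .
\]
In particular, $\rho(x)\geq\rho(v)/(k+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curvature form of $W^2g$ is $(1-\Delta\log W)\,dA_g$, so $(i)$ follows from the Gauss--Bonnet formula and~\eqref{eqn:weight}. For $(ii)$, take $\phi=\la v,\cdot\ra$ in~\eqref{eqn:second-derivative}. Since $\nabla^2\phi=-\phi g$ and $\la\nabla\ell_i,\nabla\phi\ra=\ell_i(v)-\ell_i\phi$, we find
\[
W^{-2}\ddot\phi=\sum_i\frac{\ell_i(v)}{\ell_i}-(k+1)\phi .
\]
Let $x$ be a maximum point of $\phi$ on $\gamma$.
\end{proof}

We next compare two nearby geodesics. Let $\sigma(s)$ be a $W$-geodesic parametrized by arclength, with either unit normal $\nu$, and write $\nu_s=\kappa\sigma_s$. Equation~\eqref{eqn:star} says that $\kappa=-\la\nabla\log W,\nu\ra$. In the Fermi coordinates $(s,u)\mapsto\sigma(s)\cos u+\nu(s)\sin u$, the metric is
\[
g=du^2+J^2ds^2,\qquad J=\cos u+\kappa(s)\sin u .
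\]
For each $s$, we use these coordinates only on an interval around $u=0$ on which $J>0$ and the point remains in $D$. The coordinate map is then an immersion, and we will not need it to be injective.

\begin{lemma}\label{lemma:fermi}
The function $\cH:=\partial_u\log(WJ)$ satisfies $\cH(s,0)=0$ and $\partial_u\cH<0$. Along any $W$-geodesic written in these coordinates,
\begin{equation}\label{eqn:fermi}
\ddot u=W^2\cH-\frac{J_u}{J}\,\dot u^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\cH(s,0)=\la\nabla\log W,\nu\ra+\kappa=0$. The $u$-curves are great circles, so $\partial_u^2\log W\leq-k$ by~\eqref{eqn:weight}, while $\partial_u^2\log J=-1-(J_u/J)^2$. Finally, $\nabla^2u=(J_u/J)(g-du^2)$ and $\dot u=W\,du(\tau)$, so~\eqref{eqn:fermi} is~\eqref{eqn:second-derivative} for $\phi=u$.
\end{proof}

The linearization of~\eqref{eqn:fermi} shows that simple geodesics cannot converge with more than one sheet.

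\begin{lemma}\label{lemma:one-sheet}
Let $W_j\to W$ be weights of degree $k$, and let $\gamma_j$ be simple closed $W_j$-geodesics bounding discs $\Omega_j$ in their chambers. After passing to a subsequence, the following hold.
\begin{enumerate}[$(i)$]
\item On compact subsets of $D$, the curves $\gamma_j$ converge smoothly and with multiplicity one to a properly embedded one-manifold $\Gamma\subset D$, possibly empty, whose components are maximal $W$-geodesics.
\item On $D\setminus\Gamma$ we have $\mathbf 1_{\Omega_j}\to\mathbf 1_\Omega$ pointwise. The set $\Omega$ is a union of components of $D\setminus\Gamma$, and it occupies exactly one side of $\Gamma$ near each point of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize $\gamma_j$ by time. We first claim that
\begin{equation}\label{eqn:claim}
\text{if }\gamma_j(0)\to x\in D\text{ and }\gamma_j\ni y_j\to x,\quad\text{then }y_j=\gamma_j(t_j)\text{ for some }t_j\to0 .
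\end{equation}
If this fails, then $y_j\notin\gamma_j([-\ve,\ve])$ along a subsequence, for some $\ve>0$. Let $\tilde\gamma_j$ be a time parametrization of the same curve with $\tilde\gamma_j(0)=y_j$. Along a further subsequence, $\gamma_j$ and $\tilde\gamma_j$ converge in $C^\infty_{\rm loc}(\bR)$ to two $W$-geodesics through $x$. These are tangent at $x$, since otherwise $\gamma_j$ would cross itself. After reversing $\tilde\gamma_j$ if necessary, the two limits coincide.

Let $u_j(t)$ be the signed distance from $\tilde\gamma_j(t)$ to a short arc of $\gamma_j$ centered at $\gamma_j(t)$. On any bounded interval, $u_j$ is defined for large $j$ and tends to zero smoothly. Our assumption gives $u_j(0)\neq0$ for large $j$. Writing $\cH(s,u)=u\int_0^1\partial_u\cH(s,\theta u)\,d\theta$ in~\eqref{eqn:fermi}, we see that $u_j$ solves a linear equation
\[
\ddot u_j+b_j\dot u_j+Q_ju_j=0,\qquad b_j\to0,\qquad Q_j\to Q:=-W^2\partial_u\cH|_{u=0}>0 .
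\]
Here $Q$ is evaluated along the limit geodesic, and the convergence is locally uniform on $\bR$. A subsequence of $u_j/(|u_j(0)|+|\dot u_j(0)|)$ therefore converges in $C^1_{\rm loc}(\bR)$ to a non-trivial solution of $\ddot u+Qu=0$. This solution has a zero, because there is no positive strictly concave function on $\bR$. The zero is simple, so $u_j$ has a simple zero for large $j$. At that point $\tilde\gamma_j$ crosses $\gamma_j$ transversally, which is impossible for two parametrizations of one embedded curve. This proves~\eqref{eqn:claim}.

Pass to a subsequence for which $\gamma_j$ has a Hausdorff limit in $\bS^2$, and let $\Gamma$ be the part of this limit that lies in $D$. Given $x\in\Gamma$, choose the parametrizations so that $\gamma_j(0)\to x$, and fix a small $\ve>0$. By~\eqref{eqn:claim}, there is a $\delta>0$ with $\gamma_j\cap B_\delta(x)\subset\gamma_j([-\ve,\ve])$ for large $j$. Every subsequential limit of the $\gamma_j$, as parametrized curves, is a maximal $W$-geodesic through $x$ contained in $\Gamma$. Thus $\Gamma$ is a single geodesic arc near $x$, and the $\gamma_j$ are single arcs converging smoothly to it. This proves $(i)$.

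For large $j$, a given compact connected subset of $D\setminus\Gamma$ is either contained in $\Omega_j$ or disjoint from it. A diagonal argument over the countably many components of $D\setminus\Gamma$ produces $\Omega$. Near $x\in\Gamma$, the disc $\Omega_j$ lies on exactly one side of the single arc of $\gamma_j$, and this property passes to the limit.
\end{proof}

We can now prove the main estimate. If the limit reached $\partial D$, the Gauss--Bonnet bound would force $\Omega$ to end in a thin cusp. The nonlinear equation~\eqref{eqn:fermi} shows that two geodesics cannot bound such a cusp.

\begin{proposition}\label{prop:compactness}
Let $W_j\to W$ be weights of degree $k$, and let $\gamma_j$ be simple closed $W_j$-geodesics. Then a subsequence converges smoothly, with multiplicity one, to a simple closed $W$-geodesic in $D$.
\end{proposition}

\begin{proof}
Let $\Gamma$ and $\Omega$ be given by Lemma~\ref{lemma:one-sheet}. Lemma~\ref{lemma:basic}$(ii)$, applied with a fixed $v\in D$, shows that $\Gamma\neq\emptyset$. By Lemma~\ref{lemma:basic}$(i)$ and Fatou's lemma,
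\begin{equation}\label{eqn:finite-area}
\int_\Omega\rho^{-2}\leq2\pi .
\end{equation}
Let $\sigma$ be a component of $\Gamma$. If $\sigma$ is compact, then for large $j$ the curve $\gamma_j$ contains a closed normal graph over $\sigma$. Being connected, $\gamma_j$ equals this graph, and we are done.

Suppose that $\sigma$ is not compact. Since $\Gamma$ is properly embedded, $\rho(t):=\rho(\sigma(t))\to0$ as $t\to\infty$. Let $\nu$ be the unit normal of $\sigma$ that points into $\Omega$.

\smallskip\noindent\textbf{Step 1:}
We show that, for large $t$, the great circle leaving $\sigma(t)$ in the direction $\nu$ first returns to $\Gamma$ at a distance $w(t)>0$ that is smooth in $t$ and satisfies $w(t)=o(\rho(t))$.

Let $B_t$ be the disc of radius $\rho(t)/(10k)$ centered at $\sigma(t)$. On $B_t$ we have $\frac12\rho(t)\leq\rho\leq2\rho(t)$. These discs lie in $D$ and leave every compact subset of it, so~\eqref{eqn:finite-area} gives $|\Omega\cap B_t|=o(\rho(t)^2)$. Rescale $B_t$ to have radius one. Its metric then tends to the Euclidean metric, and the area of $\Omega\cap B_t$ tends to zero. By~\eqref{eqn:weight}, the components of $\Gamma\cap B_t$ become disjoint arcs of curvature at most $\frac15$, with endpoints on $\partial B_t$.

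The arc $\alpha_t$ through the center is a graph over its tangent line and divides $B_t$ into two parts. Let $B_t^+$ be the part into which $\nu$ points. For any fixed small $\delta>0$, the points of $B_t^+$ within distance $\delta$ of the center form a connected set that meets $\Omega$ and has area bounded below. For large $t$ this set is not contained in $\Omega$, so it meets $\Gamma$. Hence $B_t^+$ contains another arc of $\Gamma$ that passes within $o(1)$ of the center.

At a point within $o(1)$ of the center, any such arc makes an angle $o(1)$ with the tangent of $\alpha_t$. Otherwise, the curvature bound would force it to cross $\alpha_t$. It follows that the normal ray meets $\Gamma$ at rescaled distance $o(1)$, and that its first intersection with $\Gamma$ is transverse. Since $\Gamma$ is properly embedded, this intersection remains the first one when $t$ is varied slightly. The implicit function theorem shows that $w$ is smooth.

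\smallskip\noindent\textbf{Step 2:}
We use the Fermi coordinates of $\sigma$ on the region $0\leq u\leq w$. Since $|\kappa|\leq k/\rho(t)$ and $w=o(\rho(t))$, on this region we have
\[
J\geq\tfrac12\qquad\text{and}\qquad u\,|J_u/J|\leq\tfrac12
\]
for all large $t$. The graph $u=w$ is a regular curve in $\Gamma$, so it is a $W$-geodesic. It leaves every compact subset of $D$, so its own time parameter ranges over a half-line $[t_0,\infty)$. Along it $u>0$, hence $\cH<0$, and~\eqref{eqn:fermi} gives $\ddot u\leq\dot u^2/(2u)$. Therefore
\[
\frac{d^2}{dt^2}\sqrt u=\frac{2u\ddot u-\dot u^2}{4u^{3/2}}\leq0 .
\]
A positive concave function on $[t_0,\infty)$ is non-decreasing. This contradicts $w\to0$.
\end{proof}

The deformation will end at the weight $x_3^k$, which describes rotational minimal hypersurfaces. The uniqueness below is due to Otsuki~\cite{Otsuki1,Otsuki2}; see also~\cite{FT2}. We include a short proof, by an argument familiar from the study of self-shrinking curves.

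\begin{lemma}\label{lemma:model}
For $W=x_3^k$, the only simple closed $W$-geodesic is the circle $x_3=\sqrt{k/(k+1)}$. Its linearized return map has eigenvalues $e^{\pm2\sqrt2\pi i}\neq1$.
\end{lemma}

\begin{proof}
By rotational symmetry, $c:=W(x_1\tau_2-x_2\tau_1)=x_3^k\nu_3$ is constant along a $W$-geodesic. The curvature of the geodesic is
\begin{equation}\label{eqn:model-curvature}
\kappa=-k\nu_3/x_3=-kc\,x_3^{-k-1}.
\end{equation}
If $c=0$, the curve lies on a great circle and does not close up in the open hemisphere $D$. If $c\neq0$, it avoids the pole and its longitude $\theta$ is strictly monotone. A simple closed geodesic therefore has the form $(\cos\theta,\sin\theta,f)/\sqrt{1+f^2}$, where $f(\theta)>0$ is $2\pi$-periodic. For such a curve, oriented by increasing $\theta$,
\[
\nu_3=(1+f^2+f'^2)^{-1/2},\qquad \kappa=-(f''+f)(1+f^2)^{3/2}\nu_3^3 .
\]
The equation and its first integral become
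\begin{equation}\label{eqn:model}
f''+f=\frac kf\cdot\frac{1+f^2+f'^2}{1+f^2},\qquad 1+f^2+f'^2=c^{-2}z^k,\qquad\text{where } z:=x_3^2=\frac{f^2}{1+f^2}.
\end{equation}
Consequently, $y:=f^2$ solves
\[
y''+4y=\Psi(y):=2c^{-2}\bigl((k+1)z^k-kz^{k+1}\bigr)-2,\qquad z=\frac y{1+y},
\]
and $\Psi'>0$ because $0<z<1$.

Suppose that $y$ is non-constant, with least period $T=2\pi/N$ for an integer $N\geq1$. Differentiating the last equation and integrating against $y'$ gives
\[
\int_0^T\bigl(4y'^2-y''^2\bigr)=\int_0^T\Psi'(y)\,y'^2>0 .
\]
Wirtinger's inequality $\int_0^Ty''^2\geq N^2\int_0^Ty'^2$ then forces $N=1$. By ODE uniqueness, $y$ is even about each of its critical points, so it has exactly two of them in a least period. By~\eqref{eqn:model-curvature}, so does $\kappa$. This contradicts the four-vertex theorem, which holds for simple closed curves in $\bS^2$ by stereographic projection.

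Thus $f$ is constant, and~\eqref{eqn:model} gives $f=\sqrt k$. The linearization of the first equation in~\eqref{eqn:model} at this solution is $\phi''+2\phi=0$. Its period map over $[0,2\pi]$ has the stated eigenvalues.
\end{proof}

We will count geodesics with Fuller's index~\cite{Fuller} (see also~\cite{CMP}), in the following form. Let $\varphi_\lambda^t$, for $\lambda\in[0,1]$, be the flows of a smooth family of vector fields on a closed manifold $X$, and set
\[
\Pi:=\{(\zeta,T,\lambda)\in X\times(0,\infty)\times[0,1]:\varphi_\lambda^T(\zeta)=\zeta\}.
\]
Suppose that $\cC\subset\Pi$ is compact, is relatively open, and contains no rest points. Then each slice $\cC_\lambda$ has a rational index, which does not depend on $\lambda$. The index is $0$ if $\cC_\lambda$ is empty. It is $\pm1$ if $\cC_\lambda$ is a single orbit, taken with its least period, whose linearized return map does not have the eigenvalue $1$.

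\begin{proposition}\label{prop:existence}
For every weight $W$ on $\bS^2$, the chamber $D$ contains a simple closed $W$-geodesic.
\end{proposition}

\begin{proof}
Fix $v\in D$. For $\lambda\in[0,1]$, define
\[
a_i^\lambda:=\frac{\lambda a_i+(1-\lambda)v}{|\lambda a_i+(1-\lambda)v|},\qquad W_\lambda(x):=\prod_{i=1}^k\la a_i^\lambda,x\ra .
\]
The vectors $\lambda a_i+(1-\lambda)v$ have positive inner product with $v$. Hence each $W_\lambda$ is a weight, and its chamber $D_\lambda$ contains $v$. We have $W_1=W$ and $W_0=\la v,\cdot\ra^k$.

Let $\varphi_\lambda^t$ be the flow of~\eqref{eqn:flow} for $W_\lambda$ on $X=T^1\bS^2$. Let $\cC\subset\Pi$ consist of the triples $(\zeta,T,\lambda)$ for which $t\mapsto\varphi^t_\lambda(\zeta)$ projects to a counterclockwise embedding of $\bR/T\mathbb Z$ into $D_\lambda$. This set contains no rest points. It is open in $\Pi$, because embeddings of the circle are open in the $C^1$ topology. It is compact by Proposition~\ref{prop:compactness}, since smooth convergence with multiplicity one inside the chamber implies convergence of the periods $T=\int_\gamma W_\lambda^{-1}\,ds$.

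By Lemma~\ref{lemma:model}, the index of $\cC_0$ is $\pm1$. The same is then true of $\cC_1$, which is therefore non-empty.
\end{proof}

\subsection{The Gaussian limit}\label{section:gaussian}

We return to arbitrary $m\geq3$ and to the weight $W=\prod_ix_i^{p_i}$, of degree $k=\sum_ip_i$. Let $v\in D$ be the point with $v_i=\sqrt{p_i/k}$. We use the coordinates
\begin{equation}\label{eqn:chart}
x=\frac{v+y/\sqrt{2k}}{\sqrt{1+|y|^2/(2k)}},\qquad y\in v^\perp\subset\bR^m,
\end{equation}
in which $D=\{y:y_i>-\sqrt{2p_i}\text{ for all }i\}$. We identify $v^\perp$ with $\bR^{m-1}$ by any linear isometry.

\begin{lemma}\label{lemma:gaussian}
As $\min_ip_i\to\infty$, the chambers $D$ exhaust $\bR^{m-1}$, and
\[
2k\,g\to|dy|^2,\qquad \log\frac W{W(v)}\to-\frac{|y|^2}2\qquad\text{in }C^\infty_{\rm loc}(\bR^{m-1}).
\]
\end{lemma}

\begin{proof}
The chamber contains the ball of radius $\min_i\sqrt{2p_i}$, and
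\[
2k\,g=\frac{|dy|^2}{1+|y|^2/(2k)}-\frac{\la y,dy\ra^2}{2k\,(1+|y|^2/(2k))^2}.
\]
Since $\sum_i\sqrt{p_i}\,y_i=0$ on $v^\perp$, we may write
\[
\log\frac W{W(v)}=\sum_{i=1}^mp_i\Bigl[\log\Bigl(1+\frac{y_i}{\sqrt{2p_i}}\Bigr)-\frac{y_i}{\sqrt{2p_i}}\Bigr]-\frac k2\log\Bigl(1+\frac{|y|^2}{2k}\Bigr).
\]
On bounded sets, the $i$-th summand is $-\frac14y_i^2+O(p_i^{-1/2})$ and the last term is $-\frac14|y|^2+O(k^{-1})$. The same error bounds hold for derivatives of any fixed order.
\end{proof}

\section{Proof of the main theorems}

Theorems~\ref{thm:four} and~\ref{thm:isoparametric} follow from Proposition~\ref{prop:existence}, and Theorem~\ref{thm:many} from Lemma~\ref{lemma:gaussian}.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Proposition~\ref{prop:existence}, applied to $W=x_1^px_2^qx_3^r$, gives a simple closed $W$-geodesic $\gamma$ in the open positive octant of $\bS^2$. By Lemma~\ref{lemma:reduction},
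\[
\{(x_1\xi_1,x_2\xi_2,x_3\xi_3):x\in\gamma,\ \xi_1\in\bS^p,\ \xi_2\in\bS^q,\ \xi_3\in\bS^r\}\subset\bS^{p+q+r+2}
\]
is an embedded minimal hypersurface with the required topology and symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isoparametric}]
Let $W$ be the weight associated to $M$ in Section~\ref{section:topology}. It has degree $n-2\geq1$, so Proposition~\ref{prop:existence} provides a simple closed $W$-geodesic $\gamma\subset D$. By Lemma~\ref{lemma:reduction}, $F(M\times\gamma)$ is an embedded minimal copy of $M\times\bS^1$. It is the union of the parallel submanifolds $F(M\times\{x\})$ for $x\in\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Set $d:=m-2\geq1$ and $\mathbf p:=(p_1,\dots,p_m)$. We work in the coordinates~\eqref{eqn:chart}, with the metric $2k\,g$ and the weight $W/W(v)$. These constant rescalings do not change the solutions of~\eqref{eqn:star}.

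To prove $(i)$, fix $\alpha\in(0,1)$. For $\phi$ in a small ball about $0$ in $C^{2,\alpha}(\bS^d)$, let $\cF_{\mathbf p}(\phi)\in C^{0,\alpha}(\bS^d)$ be the left side of~\eqref{eqn:star} for the radial graph $\{(\sqrt d+\phi(\omega))\,\omega:\omega\in\bS^d\}$, with its outward normal. By Lemma~\ref{lemma:gaussian}, as $\min_ip_i\to\infty$ the maps $\cF_{\mathbf p}$ converge in $C^1$, uniformly on this ball, to the Euclidean self-shrinker operator
\[
\cF_\infty(\phi)=H-\la y,\nu\ra .
\]
The sphere of radius $\sqrt d$ has $H=\sqrt d=\la y,\nu\ra$ and $|A|^2=1$. Hence
\[
\cF_\infty(0)=0,\qquad L:=d\cF_\infty|_0=-\tfrac1d\,(\Delta_{\bS^d}+2d).
\]
The eigenvalues of $-\Delta_{\bS^d}$ are $0<d<2d+2<\cdots$, so $L:C^{2,\alpha}\to C^{0,\alpha}$ is an isomorphism. There is therefore a fixed closed ball $U$ about $0$ such that $\phi\mapsto\phi-L^{-1}\cF_{\mathbf p}(\phi)$ is a contraction of $U$ into itself whenever $\min_ip_i$ is large in terms of $m$. Thus $\cF_{\mathbf p}$ has exactly one zero in $U$. Its graph is an embedded $d$-sphere in $D$ that solves~\eqref{eqn:star}, and Lemma~\ref{lemma:reduction} gives $(i)$.

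To prove $(ii)$, let $m=3$. A hypersurface as in the statement has the form $F(M\times\gamma)$ for a simple closed $W$-geodesic $\gamma$. Consider any sequence of triples $\mathbf p$ with $\min_ip_i\to\infty$, and simple closed geodesics $\gamma_j$ for the corresponding weights, bounding discs $\Omega_j$. By the uniqueness in $U$, it suffices to show that a subsequence of the $\gamma_j$ converges smoothly to the unit circle, with multiplicity one.

At the point $x\in\gamma_j$ provided by Lemma~\ref{lemma:basic}$(ii)$, the Cauchy--Schwarz inequality and the relation $p_i=kv_i^2$ give
\[
k^2\leq\Bigl(\sum_i\frac{p_iv_i}{x_i}\Bigr)\Bigl(\sum_i\frac{p_ix_i}{v_i}\Bigr)\leq k(k+1)\la v,x\ra^2=\frac{k(k+1)}{1+|y|^2/(2k)} .
\]
So $\gamma_j$ meets the disc $|y|^2\leq2$. By Lemma~\ref{lemma:basic}$(i)$, the area of $\Omega_j$ in the metric $2k\,g$ is at most $4\pi$.

Formula~\eqref{eqn:fermi} holds in Fermi coordinates for any metric and weight. Apart from it, the proof of Lemma~\ref{lemma:one-sheet} uses only three facts: the metrics and weights converge locally smoothly, the limit geodesics exist for all time, and $Q>0$ along them. Here the first is Lemma~\ref{lemma:gaussian}. The second holds because the limit speed $e^{-|y|^2/2}$ is bounded, and the third because $Q=e^{-|y|^2}(1+\kappa^2)$. A subsequence therefore converges with multiplicity one to a non-empty properly embedded curve $\Gamma\subset\bR^2$ with $\kappa=\la y,\nu\ra$. Moreover, $\Gamma$ bounds a region $\Omega$ of area at most $4\pi$.

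On each component of $\Gamma$ we have $\kappa_s=\kappa\la y,\tau\ra$, so $\kappa e^{-|y|^2/2}$ is constant. If the constant is zero, the component is a line through the origin. Otherwise it is bounded, because $|\kappa|\leq|y|$, and so it is a simple closed curve. By the theorem of Abresch--Langer~\cite{AL}, the only simple closed solution of $\kappa=\la y,\nu\ra$ is the unit circle. Any two of these curves intersect, so $\Gamma$ is connected. It is not a line, since $\Omega$ has finite area. Hence $\Gamma$ is the unit circle, and the connected curves $\gamma_j$ converge to it as required.
\end{proof}

These results leave open whether every product of spheres is an embedded minimal hypersurface of a round sphere. In particular, they do not reach the tori $\bT^n\subset\bS^{n+1}$ for $n\geq5$, a problem that goes back to~\cite{HH}, or the general product $\bS^p\times\bS^q\times\bS^r$. Theorem~\ref{thm:four} says that Theorem~\ref{thm:many}$(i)$ holds for all $p_i\geq1$ when $m=3$. We do not know whether the same is true for any $m\geq4$, where a profile might approach $\partial D$ in a conical point and the proof of Proposition~\ref{prop:compactness} no longer applies.

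\end{document}
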